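# The uniform infinite planar triangulation has no point-stationary circle packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Timár asked whether every amenable unimodular planar graph has an invariant circle packing. Khezeli constructed counterexamples, and the case of the uniform infinite planar triangulation (UIPT) was left open. We prove that the UIPT has no invariant circle packing, and not even a point-stationary one. We also prove that the logarithms of the radii seen by a random walk leave every bounded interval in probability.

## 1. Introduction

A *circle packing* of a graph $G$ is a family of closed discs $B_v\subset\mathbb C$ with disjoint interiors, such that $B_u$ touches $B_v$ exactly when $u\sim v$. We write $z_v$ for the centres and $r_v$ for the radii.

A random circle packing of a unimodular random graph is *unimodular* if the mass transport principle still holds when the graph is marked with the radii and the distances between centres. Extra randomness is allowed. Point-stationary circle packings are unimodular, and the Palm version of a stationary (invariant) circle packing is point-stationary [13, §2].

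**Previous results.** Benjamini and Timár [6] proved that every ergodic, one-ended, amenable unimodular planar graph of finite expected degree has an invariant locally finite drawing in the plane. This includes the UIPT. Timár and Tóth [18] characterized invariant embeddability in general.

Benjamini and Timár asked whether the drawing can be a circle packing. Khezeli [13] constructed bounded-degree unimodular triangulations with no stationary, and even no point-stationary, circle packing. His examples have a mirror symmetry which forces a positive fraction of the circles to touch one line, and his proofs rely on it. After reporting this result, Benjamini and Timár write: "The case of UIPT is still open" [6, §4].

To my knowledge it has remained open. The recent preprints [19, 20], which I have seen only in part, concern macroscopic scaling limits of circle-packed random triangulations. Our question concerns the radii of individual circles, and we use no scaling limit.

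**New result.** Tangency graphs are simple, so "UIPT" means the simple (type III) UIPT of Angel and Schramm [3].

**Theorem 1.** *Let $(G,o)$ be the UIPT.*

*(a) $G$ has no unimodular circle packing in the plane. In particular it has no point-stationary circle packing and no stationary circle packing.*

*(b) Let $(r_v)$ be the radii of the circle packing of $G$ with carrier $\mathbb C$, and let $(X_n)$ be simple random walk from $o$. Then $|\log(r_{X_n}/r_o)|\to\infty$ in probability.*

Thus the conclusion of Khezeli's main theorem holds for the canonical random triangulation. Unlike his examples, the UIPT has unbounded degrees.

**Outline.** Suppose the radii could be normalized without reference to the root. Explore $G$ along a random walk. A Schwarz lemma at infinity bounds the Euclidean inner radius of the explored region in terms of the unexplored part alone (§4). The law of that part depends only on the perimeter (§3). An energy estimate (§5) and a loop estimate (§6) show that a much larger perimeter often forces a much larger inner radius. But the perimeter can then fall back to its earlier value, while the inner radius cannot decrease. This gives a contradiction (§7).

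We use peeling [2], peeling along a random walk [5], and the view of the perimeter as an $h$-transform [7, 8]. Lemma 5 is a version of the discrete Schwarz–Pick lemma [4], and the length–area arguments follow [12]. The use of the cocycle of ratios of radii comes from [13].

## 2. Quoted results

The letters $c,C$ denote positive constants that may change from line to line. $D(z,\rho)$ is an open disc and $\bar D(z,\rho)$ is its closure. Effective resistances $R_{\rm eff}$ use unit conductances.

### Circle packings

An infinite simple one-ended triangulation is *parabolic* if it has a packing with carrier $\mathbb C$. This means that the discs and the closed interstices of the faces tile $\mathbb C$ locally finitely. "The packing" always means this one. We use the same symbol for a face and its interstice.

**(P1) Rigidity** [16]. Every packing of a parabolic triangulation on the sphere is the image of this packing under a Möbius map, possibly orientation reversing. In particular, the ratios $r_u/r_v$ are determined by the graph.

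**(P2) Ring lemma** [15, 10, 1]. If $u\sim v$, then $r_u\ge 3^{-\deg v}r_v$.

**(P3) Maximum principle** [17]. Suppose a finite vertex set $U$ has the same incident faces in two triangulations packed in the plane. Let $\partial U$ be the set of neighbours of $U$ outside $U$. Then $\max_U r'_v/r_v\le\max_{\partial U}r'_v/r_v$.

**(P4) Approximation.** Take cycles whose interiors exhaust a parabolic triangulation. Replace the exterior of each cycle by one vertex, and pack the resulting finite triangulation with $\infty$ inside the new disc. After similarities, these packings converge disc by disc to the packing. Indeed, (P2) gives subsequential limits and (P1) identifies them. This also shows that the ratios of radii are measurable.

We use two more elementary facts. First, the vertices whose discs meet a given path-connected set span a connected subgraph. Second, comparison of areas gives
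$$\sum_{v:\ B_v\cap\bar D(z,\rho)\neq\emptyset}\min(r_v,\rho)^2\le 9\rho^2. \tag{2.1}$$

### The UIPT

Let $\mathbb P$ be the local limit of the uniform simple triangulation of the sphere with $N$ vertices, rooted at an oriented edge. The tail of the root edge is $o$, and the face on its left is $\Delta_o$. The limit exists and is one-ended [3].

Under $\mathbb P$, mass transport holds between oriented edges, and simple random walk is stationary and reversible. Mass transport between vertices holds under the equivalent law $d\mathbb P^u\propto\deg(o)^{-1}d\mathbb P$. This is the unimodular law meant in Theorem 1(a).

Put $x=27/256$. We use the following facts.

**(U1)** [3, §2.1] The number of rooted simple triangulations of the sphere with $N$ vertices is asymptotic to $c\,x^{-N}N^{-5/2}$.

**(U2)** [3, Proposition 2.4] Give weight $x$ to each inner vertex. The simple triangulations of a rooted $(m+2)$-gon have total weight
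$$Z_m=\frac{2\,(2m)!}{m!\,(m+2)!}\Big(\frac{16}{9}\Big)^m .$$
Here $Z_0=1$ stands for a single edge.

**(U3)** [3, Lemma 4.1] The root degree has an exponential tail with rate $3/4$. In particular, $\mathbb P(\deg o\ge d)\le C(4/5)^d$.

**(U4)** $G$ is almost surely recurrent [9], and hence parabolic [11, 12].

## 3. Patches and peeling

A *patch* $K$ is a finite simple triangulation of a polygon, with a root edge that has a face of $K$ on its left. Its boundary $\partial K$ is a simple cycle, whose length $p\ge3$ is the *perimeter*. We write $|K|$ for its number of vertices.

Write $K\sqsubset G$ if $K$ is a union of faces of $G$, has the same root, and is an *induced* subgraph of $G$. The remaining faces form the *outside* $O$. It is an infinite triangulation of a $p$-gon without *chords*, that is, without non-boundary edges joining boundary vertices.

Fix a boundary edge of each patch, and root $O$ at that edge. Since $O$ has no chords, it can be glued to any patch $K'$ of perimeter $p$, and the result $K'\cup O$ is simple.

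For finite triangulations, replacing $K$ by $K'$ is a bijection that preserves the outside. Passing to the local limit with (U1), we obtain constants $C_p$ and probability measures $\nu_p$ such that
$$\mathbb P(K\sqsubset G,\ O\in\cdot\,)=x^{|K|}\,C_p\,\nu_p(\cdot). \tag{3.1}$$

### Peeling

Let $K\sqsubset G$, and let $e$ be an edge of $\partial K$. The face of $O$ at $e$ has a third vertex $w\notin K$. *Peeling $e$* means adding $w$, all edges from $w$ to $K$, and all finite regions they enclose.

On the boundary, $e$ is removed together with $i$ edges on its left and $j$ edges on its right, and two edges at $w$ are added. The new perimeter is $p+1-i-j\ge3$.

On each side of the face at $e$, the added region is an arbitrary sequence of chordless triangulations of polygons, cut out by consecutive edges at $w$. An $n$-gon in this sequence covers $n-2$ old boundary edges. A possible outcome $K^+$ occurs exactly when $K^+\sqsubset G$.

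A *peeling* $(K_k)$ starts from $K_0=\Delta_o$ and chooses each edge using the past and independent randomness. Let $(\mathcal F_k)$ be its filtration. By (3.1), at a stopping time with perimeter $p$, the outside has conditional law $\nu_p$. Let $\tau_p$ be the first time the perimeter equals $p$.

The *walk peeling* follows simple random walk from $o$. Whenever the walker is on the boundary, we peel edges at its position until that vertex is inner. Then the walk continues. This peeling has three properties:

- The patch contains all edges traversed so far.
- Every boundary vertex is within distance $1$ of a visited vertex.
- The patches exhaust $G$, by recurrence.

Let $a_n$ be the total weight of the chordless simple triangulations of a rooted $n$-gon. Put $\beta=16/3$, and define
$$U(z)=\Big(1-\sum_{n\ge3}a_nz^{n-2}\Big)^{-1},\qquad Q(\zeta)=\sum_{k\ge0}q_k\zeta^k=x\beta\,U(\zeta/\beta)^2 .$$
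Set $h(p)=\beta^{-p}C_p$ for $p\ge3$, and $h(p)=0$ for $p\le2$. Summing (3.1) over the outcomes of one step gives
$$h(p)=\sum_{k\ge0}q_k\,h(p+1-k)\qquad(p\ge3). \tag{3.2}$$
The perimeter is therefore a Markov chain that moves from $p$ to $p+1-k$ with probability $q_kh(p+1-k)/h(p)$.

**Lemma 2.** *The sequence $(q_k)$ is a probability distribution of mean $1$. The function $h$ is positive and nondecreasing on $p\ge3$, and $h(p)\sim c\sqrt p$. Every $\tau_p$ is almost surely finite. For an integer $\lambda\ge2$, the conditional probability given $\mathcal F_{\tau_{\lambda p}}$ that the perimeter later equals $p$ is*
$$1-\frac{h(\lambda p-p+2)}{h(\lambda p)}\ \xrightarrow[p\to\infty]{}\ 1-\sqrt{1-1/\lambda}>0 .$$

*Proof.* Let $Z(y)=\sum_m Z_my^{m+1}$, and substitute $y=\frac9{64}(1-\omega^2)$ with $0\le\omega<1$. Integrating the Catalan generating function, we get from (U2)
$$Z(y)=\frac3{16}\,\frac{(1-\omega)(1+2\omega)}{1+\omega}.$$
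Decomposing a triangulated polygon at the chordless piece containing its root edge gives $Z=y+\sum_n a_nZ^{n-1}$. Hence $U(Z(y))=Z(y)/y$. With $\zeta=\beta Z(y)$, this yields
$$\zeta=1-\frac{2\omega^2}{1+\omega},\qquad Q(\zeta)=\frac{(1+2\omega)^2}{(1+\omega)^4},\qquad Q(\zeta)-\zeta=\frac{2\omega^3}{(1+\omega)^2}+\frac{\omega^4}{(1+\omega)^4}.$$
So $q_0=9/16$, $Q(1)=Q'(1)=1$, and $Q(\zeta)-\zeta\sim c(1-\zeta)^{3/2}$ as $\zeta\uparrow1$.

Since $\Delta_o\sqsubset G$ always holds, $h(3)>0$. By (3.2),
$$(1-\zeta)\sum_{n\ge0}h(n+3)\zeta^n=\frac{q_0h(3)(1-\zeta)}{Q(\zeta)-\zeta}=\frac{q_0h(3)}{1-V(\zeta)},\qquad V(\zeta)=\frac{1-Q(\zeta)}{1-\zeta}.$$
The series $V$ has nonnegative coefficients and $V(0)<1$. Thus $h$ is nondecreasing. The Hardy–Littlewood Tauberian theorem gives $h(p)\sim c\sqrt p$.

At each step the perimeter increases by one with probability at least $9/16$, and it never increases by more. So it is unbounded, and it visits every integer above its current value.

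By (3.2), the function $h(n-p+2)/h(n)$ is harmonic for the chain at states $n>p$. It is bounded, vanishes for $n\le p$, and tends to $1$ as $n\to\infty$. By optional stopping, it is the probability of never entering $\{3,\dots,p\}$ from $n$. ∎

**Lemma 3.** *For each $p\ge3$ there is a family $\mathcal K_p$ of patches of perimeter $p$ such that:*

- *the events $\{K\sqsubset G\}$, for $K\in\mathcal K_p$, are disjoint and have total probability at least $c(9/10)^p$;*
- *each $K\in\mathcal K_p$ has at most $Cp$ faces, all within dual distance $C\log p$ of the root face.*

*Proof.* Consider i.i.d. "free" steps. A free step with parameters $i,j$ and given fillings, adding $n$ vertices in all, has probability $x^n\beta^{1-i-j}$. By Lemma 2, these probabilities sum to $1$ and the increment $1-i-j$ has mean zero. So the sum of the increments almost surely reaches $+1$.

Choose a finite set of step sequences, each stopped on first reaching $+1$, of total probability at least $9/10$. Call these sequences *blocks*. For all large $n$, every block is possible from perimeter $n$. Its probability is then its free probability times $h(n+1)/h(n)\ge1$. For the finitely many remaining $n$, use the single step $i=j=0$ as the only block.

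Thus, in any peeling, with probability at least $c(9/10)^p$ every passage from $\tau_n$ to $\tau_{n+1}$ with $n<p$ is a block. Let $A$ bound the number of faces added by a block. On this event, up to time $\tau_p\le Ap$, each step removes at most $A$ boundary edges, and the perimeter after $k$ steps is at least $k/A-A$.

Use the following deterministic peeling. The edges of $K_0$ have generation $0$. Always peel an edge of least generation, breaking ties by a fixed rule, and give the two new boundary edges the next generation.

Let $k_g$ be the first time the least generation is $g$. At that time all boundary edges have generation $g$. Hence, on the event above and before time $\tau_p$,
$$k_{g+1}-k_g\ge\max(1,\ k_g/A^2-1).$$
So only $O(\log p)$ generations occur. The faces added in one step form a dual-connected set of size at most $A$ next to the peeled edge. All faces are therefore within dual distance $C\log p$ of $\Delta_o$.

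Let $\mathcal K_p$ be the set of possible values of $K_{\tau_p}$ on this event. For $K\in\mathcal K_p$ we have $\{K\sqsubset G\}=\{K_{\tau_p}=K\}$, which gives disjointness. ∎

The next lemma says that a finite modification is not felt by a measurable function at some distant vertices.

**Lemma 4.** *Let $F$ be a real Borel function of vertex-rooted graphs. Let $K,K'$ be patches of perimeter $p$. For $\nu_p$-almost every $O$,*
$$\liminf_{w\to\infty}|F(K\cup O,w)-F(K'\cup O,w)|=0 .$$
*If $F(G,v)$ almost surely does not depend on $v$, then $F$ is $\mathbb P$-almost surely constant.*

*Proof.* Put $H=K\cup O$ and $H'=K'\cup O$. By (3.1), both have laws bounded by a multiple of $\mathbb P$. For $1/2\le q<1$, let
$$\mu_q(w)=(1-q)\sum_{n\ge0}q^n\,\mathbf P_o(X_n=w)$$
for the walk on $H$. Define $\mu_q'$ in the same way on $H'$.

By reversibility, $\mu_q(w)$ is proportional to $\deg(w)\mathbf E_w[q^{T_o}]$, where $T$ denotes a hitting time. For inner vertices $w$ of $O$, this is comparable to $\deg(w)\mathbf E_w[q^{T_{\partial K}}]$, uniformly in $w$ and $q$. The latter quantity is the same in $H$ and $H'$.

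As $q\uparrow1$, both measures give vanishing mass to every finite set. Hence there is $M=M(O)\in[1,\infty)$ such that $\mu_q\le M\mu'_q$ on the inner vertices of $O$, for all $q$ close to $1$.

Choose $F_k$ depending only on the ball of radius $k$, such that $e_k=\min(1,|F-F_k|)$ satisfies $\mathbb E e_k\to0$. Let $\eta$ be the minimum of $1$ and the liminf in the statement. Since $F_k(H,w)=F_k(H',w)$ for distant $w$,
$$\eta\le M\liminf_{q\uparrow1}\sum_w\big(\mu_q(w)e_k(H,w)+\mu_q'(w)e_k(H',w)\big).$$
Stationarity of the walk and Fatou's lemma give $\mathbb E_{\nu_p}[\eta/M]\le C_{K,K'}\,\mathbb E e_k$. Letting $k\to\infty$ shows that $\eta=0$.

If $F$ does not depend on the root, then $F(K\cup O)=F(K'\cup O)$ almost surely. So in the walk peeling, $F(G)$ is independent of $\mathcal F_{\tau_p}$ for every $p$. These increasing $\sigma$-fields determine $G$, so $F(G)$ is constant. ∎

## 4. Two packings with the same outside

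This section is deterministic. For a closed round disc $B$ and an open round disc $\Omega$ on the sphere, let $\kappa(B,\Omega)$ be their signed inversive distance. It is Möbius invariant. If $B$ has centre $z$ and radius $r$, then
$$\kappa(B,D(z_0,R))=\frac{R^2+r^2-|z-z_0|^2}{2Rr}.$$
Replacing either disc by its exterior changes the sign.

If $B\subset\bar\Omega$ then $\kappa\ge1$, with strict inequality if $B\subset\Omega$. Conversely, $\kappa>1$ implies $B\subset\Omega$ or $\Omega\subset B$. For concentric $B\subset\Omega$, $\kappa$ increases with $R/r$.

**Lemma 5 (Schwarz–Pick).** *Let $(B_v)$ and $(B'_v)$ be packings of two triangulations on the sphere. Let $U$ be a finite vertex set with the same incident faces in both, and let $\Omega,\Omega'$ be open round discs. Assume that:*

1. *in the first packing, the discs of $U\cup\partial U$ and the interstices incident to $U$ lie in $\bar\Omega$;*
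2. *no disc $B'_v$ with $v\in\partial U$ is contained in $\Omega'$.*

*Then $\kappa(B_w,\Omega)\ge\kappa(B'_w,\Omega')$ for every $w\in U$ with $B'_w\subset\Omega'$.*

*The same holds for the packings of parabolic triangulations $K\cup O$ and $K'\cup O$, with $U$ the infinite set of inner vertices of $O$.*

*Proof.* Write $k_v=\kappa(B_v,\Omega)$ and $k'_v=\kappa(B'_v,\Omega')$. Since $B'_w\subset\Omega'$, no disc $B'_v$ contains $\Omega'$. Hence $k'_v\le1\le k_v$ on $\partial U$.

Suppose that $\lambda=\max_{U\cup\partial U}k'_v/k_v$ exceeds $1$, and let it be attained at $u$. Then $u\in U$ and $B'_u\subset\Omega'$. Also $B_u\subset\Omega$, because the surrounding discs and interstices lie in $\bar\Omega$. Apply Möbius maps so that $\Omega=\Omega'=D(0,1)$ and both discs of $u$ are centred at $0$.

For $v\sim u$, direct computation gives
$$y_v:=\frac{r_v}{r_u+r_v}=\frac{\sqrt{k_u^2-1}}{k_u+k_v}>0 .$$
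The angle $\theta$ at $0$ between the tangency points of consecutive neighbours $v_1,v_2$ satisfies $\sin^2(\theta/2)=y_{v_1}y_{v_2}$. The same formulas hold in the second packing. There, the exterior of a circle has negative radius, and a half-plane has $y'_v=1$.

By the choice of $u$,
$$y'_v\ge\frac{\sqrt{\lambda^2k_u^2-1}}{\lambda(k_u+k_v)}>y_v .$$
In the first packing each $\theta$ is less than $\pi$, since the interstices are bounded. So $\theta'>\theta$ for every face at $u$. This is impossible, because both sets of angles sum to $2\pi$.

For the infinite version, apply (P4) to both triangulations, using the same cycles in $O$. Enlarge $\Omega$ and shrink $\Omega'$ slightly. The discs of $\partial K$ converge, and they separate the tiles of $O$ from the complement of $\bar\Omega$. So both hypotheses hold in all large approximations, with $U$ the set of all vertices outside $K$. Apply the finite version and pass to the limit. ∎

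For a vertex $w$, a compact set $E$ disjoint from the interior of $B_w$, and $L\ge2$, define
$$\delta(E|w)=\operatorname{dist}(z_w,E),\qquad s(E|w)=\min\Big(1,\frac{\operatorname{diam}E}{\delta(E|w)}\Big),$$
$$W_L(E|w)=s(E|w)^2\min\Big(1,\frac{Lr_w}{\delta(E|w)}\Big).$$
So $s$ is the apparent size of $E$ seen from $w$, and $W_L$ is its square, damped beyond distance $Lr_w$. Both are invariant under similarities. Also put
$$\Theta(G)=\liminf_{L\to\infty}\ L^{-1}\max\{r_v:\ B_v\cap\bar D(0,L)\ne\emptyset\}.$$
This does not depend on the scale or on the position of the origin.

**Lemma 6.** *Let $K\cup O$ and $K'\cup O$ be parabolic, and use primes for the packing of the second. Suppose that $D(0,a)$ misses all discs and interstices of $O$ in the first packing. In the second packing, let $\Lambda$ be the union of the interstices of $K'$, and let $b=\operatorname{diam}\Lambda$. Translate the second packing so that $0$ is interior to one of these interstices. Then:*

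*(a) $|z'_w|+r'_w\le6\pi(b/a)(|z_w|+r_w)$ for every inner vertex $w$ of $O$.*

*(b) If $K'$ has $m$ faces, then for every inner vertex $w$ of $O$,*
$$W_L(\bar D(0,a)|w)\le Cm^2\sum_{\Delta\in K'}W'_L(\Delta|w).$$

*(c) If $\Theta_0\ge1$ and $\Theta(K\cup O)<\Theta_0$, then $r'_w\le C\Theta_0(b/a)\,r_w$ for all but finitely many $w$.*

*The constants are absolute.*

*Proof.* Scale so that $a=b=1$. The set $\Lambda$ is connected, lies in $\bar D(0,1)$, and meets every disc of $\partial K'$.

**(a)** Apply $z\mapsto1/z$ to both packings, and let $\rho_v,\rho'_v$ be the new radii for $v\in O$. Lemma 5 applies with $\Omega=\Omega'=D(0,1)$.

We claim that $\rho_v\le4\rho'_v$ whenever the inverted disc $B'_v$ meets $D(0,1/4)$. This is clear if $\rho'_v\ge1/4$. Otherwise that disc lies in $D(0,1)$ and its centre has modulus at most $1/2$. Lemma 5 then gives
$$\frac3{8\rho'_v}\le k'_v\le k_v\le\frac1{\rho_v},$$
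which proves the claim.

For an edge of $O$, let $\zeta$ and $\zeta'$ be its tangency points in the two inverted packings. Note that $|\zeta|\le1$. Put
$$F(\zeta')=\max\big(|\zeta|,\ \min(1,4|\zeta'|)\big).$$
Put $F=1$ on the inverted interstices of $K'$. These definitions agree where both apply.

The function $F$ is $4$-Lipschitz on the three corners of each interstice of $O$. Indeed, consider two corners $\zeta'_1,\zeta'_2$.

- If $|\zeta'_2|\ge1/4$, then $F(\zeta'_2)=1\ge F(\zeta'_1)\ge\min(1,4|\zeta'_1|)$, which suffices. The case $|\zeta'_1|\ge1/4$ is symmetric.
- If both corners lie in $D(0,1/4)$, then all three discs meet $D(0,1/4)$. For mutually tangent discs of radii $\rho_1,\rho_2,\rho_3$, the two tangency points on the first are at distance
$$2\big[(\rho_1^{-1}+\rho_2^{-1})(\rho_1^{-1}+\rho_3^{-1})\big]^{-1/2}.$$
This is increasing in each radius and homogeneous of degree one. So the claim gives $|\zeta_1-\zeta_2|\le4|\zeta'_1-\zeta'_2|$.

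Extend $F$ to a $4$-Lipschitz function on each interstice. Distinct interstices meet only at corners, so this is consistent. On each circle, $F$ is now $4$-Lipschitz for arc length, hence $2\pi$-Lipschitz for Euclidean distance. Extend it to each disc with this constant.

The inverted tiles cover $\mathbb C\setminus\{0\}$ locally finitely, so $F$ is $2\pi$-Lipschitz there. Along edges tending to infinity in $O$, both $\zeta$ and $\zeta'$ tend to $0$, so $F(\zeta')\to0$. Therefore $|\zeta|\le F(\zeta')\le2\pi|\zeta'|$ for every edge of $O$.

In the original coordinates, corresponding tangency points thus satisfy $|t'|\le2\pi|t|$. The centre $z'_w$ lies in the convex hull of the tangency points on $B'_w$. So $|z'_w|+r'_w\le3\max|t'|$, with the maximum over these points. This proves (a).

**(b)** Write $\delta,s$ for the quantities associated with $\bar D(0,1)$ and $w$, and $\delta',s'$ for those associated with $\Lambda$ and $w$. Put $\chi=sr_w/\delta$ and $\chi'=s'r'_w/\delta'$. Then $W_L=\min(s^2,Ls\chi)$, and likewise with primes.

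By (a), $\delta'\le6\pi(1+2\delta)$. Hence $s\le Cs'$.

To compare $\chi$ and $\chi'$, let $\Omega$ be the exterior of $\bar D(0,1)$. Then
$$\kappa(B_w,\Omega)\le\frac{\delta(\delta+2)}{2r_w}\le\frac2\chi .$$
There are three cases.

- Suppose $r'_w>\delta'/2$. Then $\chi\le s\le Cs'\le2C\chi'$.
- Suppose $r'_w\le\delta'/2$ and $\delta'\le4$. Take $\Omega'=D(z'_w,\delta')$. Then $\kappa(B'_w,\Omega')\ge\delta'/(2r'_w)\ge1/(8\chi')$.
- Suppose $r'_w\le\delta'/2$ and $\delta'>4$. Take $\Omega'$ to be the exterior of $\bar D(0,1)$. Since $|z'_w|\ge\delta'$, we have $\kappa(B'_w,\Omega')\ge\delta'^2/(4r'_w)=1/(4\chi')$.

In the last two cases $\Omega'$ contains $B'_w$ and misses $\Lambda$, so Lemma 5 gives $\chi\le16\chi'$. In all cases, $W_L(\bar D(0,1)|w)\le CW'_L(\Lambda|w)$.

Since $\Lambda$ is connected, the interstices of $K'$ that meet $\bar D(z'_w,2\delta')$ have total diameter at least $\min(1,\delta')$. One of them therefore satisfies $W'_L(\Delta|w)\ge W'_L(\Lambda|w)/(8m^2)$. This proves (b).

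**(c)** There are arbitrarily large $L$ such that every disc of the first packing meeting $\bar D(0,2L)$ has radius at most $2\Theta_0L$. Take such an $L$, and suppose $B_w$ meets the circle $|z|=L$.

If $r_w\ge L/8$, then (a) gives $r'_w\le Cr_w$.

Otherwise, let $U=\{v:B_v\subset D(z_w,L/2)\}$. For large $L$, all vertices of $U\cup\partial U$ are inner vertices of $O$, and their discs lie in $\bar D(0,6\Theta_0L)$. By (a), their primed discs lie in $D(z'_w,C\Theta_0L)$. By convexity, so do the interstices between them. Lemma 5, with the packings exchanged, gives
$$\frac{r'_w}{C\Theta_0L}\le\frac{r_w}{L/2}.$$

So $r'_w\le C\Theta_0r_w$ for all discs meeting a sequence of circles whose radii tend to infinity. Apply (P3) to the discs lying between consecutive circles. ∎

## 5. An energy estimate

For bounded degrees, (2.1) gives lower bounds on resistances. For the UIPT we must show that vertices of high degree do not carry too much of the area. We do this by replacing the neighbourhood of such a vertex with a patch from Lemma 3. The family of these patches is exponentially more likely than the high degree.

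**Proposition 7.** *Under $\mathbb P$, the following family is tight:*
$$\frac1{\log L}\sum_{v\ne o}\deg(v)^3\,W_L(B_v|o),\qquad L\ge2 .$$

*Proof.* **Step 1: a deterministic bound.** For every vertex $w$,
$$\sum_\Delta W_L(\Delta|w)\le C\log L. \tag{5.1}$$
To see this, consider the interstices with $\delta(\Delta|w)\in[\rho,2\rho)$. For each of them, $\min(\operatorname{diam}\Delta,\rho)$ is at most the length of $\partial\Delta\cap D(z_w,3\rho)$. Each interstice has three boundary arcs. The arcs on $\partial B_v$ have total length at most $2\pi\min(r_v,3\rho)$ inside $D(z_w,3\rho)$.

By (2.1), the sum of $s(\Delta|w)^2$ over these interstices is at most $C$. Summing over $\rho=2^kr_w$ for $k\ge0$, with the factors $\min(1,L2^{-k})$, proves (5.1).

Put $\Psi(\Delta)=\sum_wW_L(\Delta|w)$. Mass transport between oriented edges gives
$$\mathbb E\,\Psi(\Delta_o)=3\,\mathbb E\Big[\frac1{\deg o}\sum_\Delta W_L(\Delta|o)\Big]\le C\log L. \tag{5.2}$$

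**Step 2: the replacement.** Let $S(v)$ be the subgraph induced by $v$ and its neighbours, together with all finite regions it encloses. Then $S(o)$ is a patch with inner vertex $o$ and perimeter at most $\deg o$. For each of its possible values $K$, we have $\{S(o)=K\}=\{K\sqsubset G\}$.

Fix such a $K$, of perimeter $p$, and put
$$\Phi(K)=\mathbb E\Big[\sum_{w\notin K}W_L(B_o|w)\ \Big|\ K\sqsubset G\Big].$$
Let $K'\in\mathcal K_p$. By (3.1), the outsides of $K$ and $K'$ have the same conditional law. Lemma 6(b), with $\bar D(0,a)=B_o$, gives
$$\Phi(K)\le Cp^2\,\mathbb E\Big[\sum_{\Delta\in K'}\Psi(\Delta)\ \Big|\ K'\sqsubset G\Big].$$
Multiply by $\mathbb P(K'\sqsubset G)$ and sum over $K'\in\mathcal K_p$. Writing $d^*$ for dual distance, Lemma 3 gives
$$c(9/10)^p\,\Phi(K)\le Cp^2\,\mathbb E\sum_{\Delta:\ d^*(\Delta,\Delta_o)\le C\log p}\Psi(\Delta)\le Cp^{C}\log L .$$
The last inequality uses mass transport, (5.2), and the fact that the dual graph has degree three.

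Now mass transport between vertices and (U3) give
$$\begin{aligned}
\mathbb E^u\sum_{v:\ o\notin S(v)}\deg(v)^3W_L(B_v|o)
&=\mathbb E^u\Big[\deg(o)^3\sum_{w\notin S(o)}W_L(B_o|w)\Big]\\
&\le C\log L\sum_{p\ge3}p^C(10/9)^p\,\mathbb E\big[\deg(o)^2;\ \deg o\ge p\big]\\
&\le C\log L .
\end{aligned}$$

**Step 3: the remaining vertices.** Suppose $v\ne o$ and $o\in S(v)$. Then either $v\sim o$, or $v$ lies on a triangle that separates $o$ from infinity. Such a triangle bounds a patch $K\sqsubset G$ of perimeter $3$.

By (U1), there are at most $Cx^{-N}N^{-3/2}$ patches of perimeter $3$ with $N$ vertices. By (3.1), the expected number of patches $K\sqsubset G$ of perimeter $3$ is finite. So almost surely only finitely many $v$ satisfy $o\in S(v)$. Their contribution is bounded uniformly in $L$, because $W_L\le1$. Since $\mathbb P$ and $\mathbb P^u$ are equivalent, the proposition follows. ∎

From now on put $z_o=0$, and let the scale $r_o$ be any measurable function of the rooted graph. For $v\ne o$ and an interval $J\subset\mathbb R$, define
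$$I_v=\big[\log(|z_v|-r_v),\ \log(|z_v|+r_v)\big],\qquad \mathcal E(J)=\sum_{v\ne o}\deg(v)\,|I_v\cap J|^2 .$$
The function $\mathcal E$ is superadditive over intervals with disjoint interiors.

Let $A_t$ be the set of vertices whose discs meet $\{|z|\le e^t\}$. Let $F_t$ be the set of vertices whose discs meet $\{|z|\ge e^t\}$. Both sets are connected. The first is finite, and the second has finite complement.

**Corollary 8.**

*(a) For every $\varepsilon>0$ there is $C_1$ such that $\mathbb P\big(\mathcal E((-\infty,T])>C_1T\big)\le\varepsilon$ for all large $T$.*

*(b) If $r_o<e^t$ and $\mathcal E([t,t+\ell])<\ell^2$, then $A_t$ and $F_{t+\ell}$ are disjoint, and*
$$R_{\rm eff}(A_t,F_{t+\ell})\ge\frac{\ell^2}{2\,\mathcal E([t,t+\ell])}.$$

*(c) $\Theta(G)$ is almost surely equal to a finite constant.*

*Proof.* **(a)** Let $u,w$ be consecutive neighbours of $v$. Let $z=(1-\alpha)z_u+\alpha z_w$ with $0\le\alpha\le1$. Then
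$$|z-z_v|^2=r_v^2+2r_v\big((1-\alpha)r_u+\alpha r_w\big)+\big((1-\alpha)r_u-\alpha r_w\big)^2 .$$
By (P2), this is at least $r_v^2(1+2\cdot3^{-\deg v})$. For $v\ne o$, the point $z_o$ is not interior to the polygon formed by the centres of the neighbours of $v$. So $\delta(B_v|o)\ge c\,3^{-\deg v}r_v$, and therefore
$$|I_v|=\log\Big(1+\frac{2r_v}{\delta(B_v|o)}\Big)\le C\deg(v)\,s(B_v|o).$$
If $r_o\ge e^{-T}$, it follows that $\mathcal E((-\infty,T])\le C\sum_{v\neq o}\deg(v)^3W_{e^{2T}}(B_v|o)$. Apply Proposition 7.

**(b)** Put $J=[t,t+\ell]$. A vertex in both sets would have $I_v\supset J$, contrary to the assumption.

Choose $y_v\in I_v$ with $y_v\le t$ on $A_t$ and $y_v\ge t+\ell$ on $F_{t+\ell}$. Let $\varphi(v)$ be the point of $J$ nearest to $y_v$, and put $\varphi(o)=t$. The neighbours of $o$ lie in $A_t$. For any edge $uv$ not incident to $o$, the intervals $I_u$ and $I_v$ intersect, so
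$$|\varphi(u)-\varphi(v)|\le|I_u\cap J|+|I_v\cap J| .$$
Thus $\varphi$ has Dirichlet energy at most $2\mathcal E(J)$. Dirichlet's principle gives (b).

**(c)** Suppose $\Theta(G)=\infty$. Then for each $\ell$ and all large $t$, some $I_v$ contains $[t,t+\ell]$. By superadditivity, $\mathcal E((-\infty,T])/T\to\infty$. By (a), this event has probability zero. Since $\Theta$ does not depend on the root, Lemma 4 shows that it is constant. ∎

## 6. The random walk closes loops

**Lemma 9.** *For every $\varepsilon>0$ there is $R_0$ with the following property. In any parabolic triangulation, let $A\ni o$ be finite and connected. Let $F$ be connected, with finite complement, and disjoint from $A$. Suppose $R_{\rm eff}(A,F)\ge R_0$.*

*Then, with probability at least $1-\varepsilon$, before coming within distance $1$ of $F$, the walk from $o$ traverses all edges of a cycle $\Gamma$ that surrounds $A$ and satisfies $R_{\rm eff}(A,\Gamma)\ge300$.*

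*Proof.* Put $R=R_{\rm eff}(A,F)$. Let $g$ be $0$ on $A$, equal to $R$ on $F$, and harmonic elsewhere.

For $s\in(0,R)$ not a value of $g$, let $\Pi_s$ be the set of edges between $\{g<s\}$ and $\{g>s\}$. The current has strength one, so $\sum_{\Pi_s}|\nabla g|=1$. Hence $|\nabla g|\le1$ on every edge. Integrating in $s$ gives, for every interval $I$,
$$\sum_{uv:\ g(u),g(v)\in I}|\nabla g|^2\le|I|. \tag{6.1}$$

By the maximum principle, $\{g<s\}$ and $\{g>s\}$ are both connected. So $\Pi_s$ is dual to a simple cycle surrounding $o$. Consecutive edges of $\Pi_s$ lie on a common triangle, and hence share a vertex.

Lift the graph with $o$ removed to the double cover of the plane branched at $o$. For $s>1$, the dual cycle lifts to a single cycle. So the lifted edge set $\tilde\Pi_s$ is connected.

**A hitting estimate.** Let $m\ge2$ and $y\ge302$, with $y+4m<R$. Let $\pi$ be a path in $\{g>y-1\}$ from $\{g\le y\}$ to $\{g\ge y+4m\}$. Let $\tilde\pi$ be either of its two lifts.

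Let $\psi(v)$ be the probability that the lifted walk from $v$ avoids $\tilde\pi$ up to and including its exit from the window $\{y<g<y+4m\}$. We claim that
$$\psi(v)\le C/m\qquad\text{whenever } y+2m-1<g(v)\le y+2m. \tag{6.2}$$

Assume $\psi(v)>0$. By the maximum principle, some path from $v$ leaves the window with $\psi\ge\psi(v)$ along it. This path uses an edge of $\tilde\Pi_s$ for almost every $s$ in a subinterval of $[y+m,y+3m]$ of length $m-1$. So does $\tilde\pi$, on which $\psi=0$. Since $\tilde\Pi_s$ is connected, $\sum_{\tilde\Pi_s}|\nabla\psi|\ge\psi(v)$ for these $s$.

Let $E$ be the set of lifted edges with both values of $g$ in $[y+m-1,y+3m+1]$. Integrate in $s$, and use the Cauchy–Schwarz inequality and (6.1):
$$(m-1)\psi(v)\le\sum_E|\nabla\psi||\nabla g|\le C\sqrt m\,\Big(\sum_E|\nabla\psi|^2\Big)^{1/2}.$$

Let $\eta$ be the piecewise linear function of $g$ that equals $1$ on $[y+m-1,y+3m+1]$ and vanishes outside $(y,y+4m)$. At each vertex of the window, $\psi$ is either harmonic or zero. So $\sum\nabla\psi\cdot\nabla(\eta^2\psi)=0$, which rearranges to
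$$\sum|\nabla(\eta\psi)|^2=\sum_{uw}\psi(u)\psi(w)\big(\eta(u)-\eta(w)\big)^2 .$$
By (6.1), the right side is at most $C/m$. The left side is at least $\sum_E|\nabla\psi|^2$. This proves (6.2). Fix an absolute $m$ for which the bound in (6.2) is at most $1/4$.

**One trial.** Suppose $y+6m+2\le R$. Run the walk until $g\ge y+4m$ for the first time. Let $\pi$ be its path since its last visit to $\{g\le y\}$.

By optional stopping for $g(X_n)$, with conditional probability at least $1/3$ the walk then reaches $\{g\le y+2m\}$ before $\{g\ge y+6m\}$. From there, by (6.2), with probability at least $1/2$ its lift hits both lifts of $\pi$ by the time it leaves the window.

In that case the trace contains a closed walk in $\{g>y-1\}$ with odd winding number around $o$. It therefore contains a simple cycle $\Gamma\subset\{g>y-1\}$ surrounding $o$. Since $A$ is connected and disjoint from $\Gamma$, the cycle surrounds $A$. The function $\min(g,300)$ has energy at most $300$, so $R_{\rm eff}(A,\Gamma)\ge300$.

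**Repeated trials.** Use $y=302+6mi$ for $0\le i<n$. Each trial ends before the next begins, and succeeds with conditional probability at least $1/6$. If $R\ge304+6mn$, all trials end before the walk is within distance $1$ of $F$. Choose $n$ with $(5/6)^n\le\varepsilon$. ∎

For $K\sqsubset G$, with $z_o=0$, define three quantities.

- $\operatorname{in}(K)$ is the distance from $0$ to the union of the discs and interstices of the outside. It is attained on a disc of $\partial K$, and it does not decrease when $K$ grows.
- $\operatorname{out}(K)=\max_{v\in\partial K}(|z_v|+r_v)$.
- $\operatorname{rad}(K)$ is the infimum of $\operatorname{in}(K)/r_o$ over all parabolic triangulations $G^*$ with $K\sqsubset G^*$.

The last quantity depends only on the patch, and $r_o\operatorname{rad}(K)\le\operatorname{in}(K)$.

**Proposition 10.** *For every $\varepsilon>0$ there is $M$ such that, for all $t\in\mathbb R$, all $\ell>0$, and every finite stopping time $\tau$ of the walk peeling,*
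$$\mathbb P\Big(r_o<e^t,\ \ \mathcal E([t,t+\ell])\le\frac{\ell^2}M,\ \ \operatorname{out}(K_\tau)\ge e^{t+\ell},\ \ r_o\operatorname{rad}(K_\tau)<\frac{e^t}2\Big)\le\varepsilon .$$

*Proof.* Take $M=2R_0$, with $R_0$ from Lemma 9. Fix $G$ satisfying the first two conditions. By Corollary 8(b), $R_{\rm eff}(A_t,F_{t+\ell})\ge R_0$.

If $\operatorname{out}(K_\tau)\ge e^{t+\ell}$, the walk has already come within distance $1$ of $F_{t+\ell}$. By Lemma 9, outside an event of probability at most $\varepsilon$, the patch $K=K_\tau$ then contains a cycle $\Gamma$ surrounding $A_t$ with $R_{\rm eff}(A_t,\Gamma)\ge300$. We show that this forces $r_o\operatorname{rad}(K)\ge e^t/2$.

Let $G^*$ be any parabolic triangulation with $K\sqsubset G^*$. Use stars for its packing, and put $d=\operatorname{in}^*(K)>0$. We claim that $B^*_v\subset\bar D(0,2d)$ for all $v\in A_t$.

Let $\varphi$ be $0$ on $A_t$, equal to $1$ on and outside $\Gamma$, and harmonic elsewhere. The graphs $G$ and $G^*$ agree inside $\Gamma$, so $\varphi$ has energy at most $1/300$ in $G^*$. Put $\omega(v)=\max_{u\sim v}|\varphi(u)-\varphi(v)|$. Then $\sum_v\omega(v)^2\le1/150$.

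Suppose the claim fails. Then each circle $|z|=s$ with $d\le s\le2d$ meets a starred disc with $\varphi=0$ and a starred disc with $\varphi=1$. So the sum of $\omega(v)$ over the discs meeting this circle is at least $1$. Integrating in $s$ and using (2.1),
$$d\le\sum_{v:\ B^*_v\cap\bar D(0,2d)\ne\emptyset}\omega(v)\min(2r^*_v,d)\le\frac{12d}{\sqrt{150}}<d .$$
This contradiction proves the claim.

Now let $U=\{v:B_v\subset D(0,e^t)\}$. Then $o\in U$ and $U\cup\partial U\subset A_t$. Apply Lemma 5 with the starred packing first, $\Omega=D(0,2d)$ and $\Omega'=D(0,e^t)$. It gives $2d/r^*_o\ge e^t/r_o$. Take the infimum over $G^*$. ∎

## 7. Proof of Theorem 1

In any unimodular circle packing, let $N(L)$ be the number of centres within distance $L$ of $z_o$. For $\rho>0$, mass transport and comparison of areas give
$$\mathbb E^u[N(L);\ r_o\ge\rho]=\mathbb E^u\,\#\{v:\ r_v\ge\rho,\ |z_v-z_o|\le L\}\le(1+L/\rho)^2. \tag{7.1}$$

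A *scale function* is a positive Borel function $f$ of vertex-rooted graphs such that, almost surely, $f(G,u)/f(G,v)=r_u/r_v$ for all $u,v$.

**Proposition 11.** *The UIPT has no scale function.*

*Proof.* Suppose $f$ is a scale function. Normalize every packing by $r_v=f(G,v)$ and $z_o=0$. This packing is unimodular. We use the walk peeling, and write $O_k$ for the outside of $K_k$.

**Step 1: the outside controls the inner radius.** Fix $p$. There are countably many patches $K$ of perimeter $p$. Under $\nu_p$, each $K\cup O$ has a law absolutely continuous with respect to $\mathbb P$. So, almost surely, all these triangulations are parabolic, are normalized by $f$, and have the constant value of $\Theta$ given by Corollary 8(c).

Let $K,K'$ be two such patches. By Lemma 4 applied to $\log f$, we have $r'_w/r_w\to1$ along some sequence $w\to\infty$. Apply Lemma 6(c) with $a=\operatorname{in}(K)$, if this is positive, and note that $b\le2\operatorname{out}(K')$. We obtain a deterministic $C_0$, independent of $p$, such that
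$$\operatorname{in}_{K\cup O}(K)\le C_0\operatorname{out}_{K'\cup O}(K').$$

Define $\operatorname{cap}(O)=\inf_{K'}\operatorname{out}_{K'\cup O}(K')$, which is a function of $O$ alone. Then almost surely, for every $k$,
$$C_0^{-1}\operatorname{in}(K_k)\le\operatorname{cap}(O_k)\le\operatorname{out}(K_k). \tag{7.2}$$
Let $\xi_p<\infty$ be a median of $\log\operatorname{cap}(O)$ under $\nu_p$.

Fix $\varepsilon=1/100$. Let $C_1$ and $M$ be the corresponding constants from Corollary 8(a) and Proposition 10.

**Step 2: the medians grow.** The cycle $\partial K_{\tau_p}$ has $p$ vertices. By (7.1), $\operatorname{out}(K_{\tau_p})\ge p^{1/3}$ with probability tending to $1$.

Apply Proposition 10 with $t=\ell=\frac16\log p$. For large $p$ we have $2C_1\ell\le\ell^2/M$, so its energy condition holds with probability at least $1-\varepsilon$. Hence, with probability at least $1-2\varepsilon-o(1)$,
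$$C_0\operatorname{cap}(O_{\tau_p})\ge r_o\operatorname{rad}(K_{\tau_p})\ge p^{1/6}/2 .$$
It follows that
$$\xi_p\ge\tfrac17\log p\qquad\text{for all large }p. \tag{7.3}$$

**Step 3: choice of scales.** Fix $\ell$ with $2C_1M/\ell\le\varepsilon$ and $e^\ell\ge6C_0$. Then fix an integer $\lambda\ge\max(3,e^{200\ell})$. We claim that there are pairs $(p,t)$, with both entries tending to infinity, such that
$$\xi_p<t-\ell,\qquad \xi_{\lambda p}>t+\ell,\qquad \mathbb P\big(\mathcal E([t,t+\ell])>\ell^2/M\big)\le4\varepsilon. \tag{7.4}$$

Let $n$ be large and put $T=2n\ell$. Divide $[T/2,T]$ into $n$ intervals $[t,t+\ell]$. Call such an interval $J$ *bad* if $\mathcal E(J)>\ell^2/M$.

On the event $\mathcal E((-\infty,T])\le C_1T$, superadditivity shows that at most $\varepsilon n$ intervals are bad. So the expected number of bad intervals is at most $2\varepsilon n$. Hence at least $n/2$ intervals satisfy the last condition in (7.4).

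By (7.3), the number of $j\ge1$ with $\xi_{\lambda^j}\le T$ is at most
$$7T/\log\lambda+O(1)\le0.07n+O(1).$$
Each such value lies in $[t-\ell,t+\ell]$ for at most three of the intervals. So, for large $n$, some interval satisfies the last condition in (7.4) and has no $\xi_{\lambda^j}$ in $[t-\ell,t+\ell]$.

Let $j$ be the largest index with $\xi_{\lambda^j}<t-\ell$, and put $p=\lambda^j$. Then (7.4) holds. Since $t\ge T/2$, both $t$ and $p$ tend to infinity with $n$.

**Step 4: the perimeter returns.** Take $(p,t)$ as in (7.4), and put $\tau=\tau_{\lambda p}$. By (7.2) and the definition of the median, $\operatorname{out}(K_\tau)\ge e^{t+\ell}$ with probability at least $1/2$. Proposition 10 gives
$$\mathbb P\big(r_o\operatorname{rad}(K_\tau)\ge e^t/2\big)\ge\tfrac12-5\varepsilon-o(1).$$

The variable $r_o=f(G,o)$ is a function of $G$, and the patches exhaust $G$. So there are positive $\mathcal F_\tau$-measurable variables $\hat r$ such that $r_o/\hat r\to1$ in probability as $p\to\infty$. The event
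$$\mathcal A=\{\hat r\operatorname{rad}(K_\tau)\ge e^t/3\}$$
belongs to $\mathcal F_\tau$, and has probability at least $0.4$ for large $p$.

By Lemma 2, given $\mathcal F_\tau$, the perimeter returns to $p$ with probability at least some $c_\lambda>0$. Let $\sigma$ be the first such time. On $\{\sigma<\infty\}$, the outside $O_\sigma$ has conditional law $\nu_p$. So $\operatorname{cap}(O_\sigma)\le e^{t-\ell}$ with conditional probability at least $1/2$.

With probability at least $0.2c_\lambda$, all three events occur. In that case (7.2) gives
$$r_o\operatorname{rad}(K_\tau)\le\operatorname{in}(K_\tau)\le\operatorname{in}(K_\sigma)\le C_0e^{t-\ell}.$$
Together with $\mathcal A$, this yields $r_o/\hat r\le3C_0e^{-\ell}\le1/2$. Since $\lambda$ is fixed, this contradicts $r_o/\hat r\to1$ in probability. ∎

It remains to reduce both parts of the theorem to Proposition 11. These are standard arguments for real cocycles; compare [14].

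**Proof of Theorem 1(a).** Suppose the UIPT has a unimodular circle packing. By (7.1), its centres almost surely have no accumulation point in $\mathbb C$. By (P1), it is therefore similar to the packing with carrier $\mathbb C$. So the ratios $r_v/r_u$ are determined by $G$.

Let $\mu_{G,o}$ be the conditional law of $r_o$ given $(G,o)$. Let $g\ge0$ be a Borel function of doubly rooted unmarked graphs, and let $\phi\ge0$ be Borel. Mass transport for the marked graph, conditioning, and mass transport for the unmarked graph give
$$\mathbb E^u\sum_vg(G,o,v)\,\phi(r_v)=\mathbb E^u\sum_vg(G,v,o)\,\mu_{G,o}(\phi)=\mathbb E^u\sum_vg(G,o,v)\,\mu_{G,v}(\phi).$$
Thus, almost surely for all $v$, the measure $\mu_{G,v}$ is the image of $\mu_{G,o}$ under multiplication by $r_v/r_o$. The least median of $\mu_{G,v}$ is then a scale function. This contradicts Proposition 11. ∎

**Proof of Theorem 1(b).** On $L^2(\mathbb P\otimes ds)$, where $ds$ is Lebesgue measure on $\mathbb R$, define
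$$(\mathsf T\phi)(G,o,s)=\frac1{\deg o}\sum_{v\sim o}\phi\big(G,v,\ s+\log(r_v/r_o)\big).$$
By reversibility, $\mathsf T$ is a self-adjoint contraction.

Suppose $\mathsf T\phi=\pm\phi$ for some real $\phi\ne0$. Expanding the square gives
$$\mathbb E\int\Big(\phi\big(G,X_1,s+\log(r_{X_1}/r_o)\big)\mp\phi(G,o,s)\Big)^2ds=0 .$$
So, almost surely for all $v$, the finite measure $\phi(G,v,s)^2ds$ is the translate of $\phi(G,o,s)^2ds$ by $\log(r_v/r_o)$. By Lemma 4, their common total mass is constant, and hence positive. The exponential of the least median of the normalized measure is then a scale function. This contradicts Proposition 11.

Thus neither $1$ nor $-1$ is an eigenvalue of $\mathsf T$. By the spectral theorem, $\mathsf T^n\to0$ strongly. For any $a>0$, taking $\phi=\mathbf 1_{\{|s|\le a\}}$ gives
$$a\,\mathbb P\big(|\log(r_{X_n}/r_o)|\le a\big)\le\langle\phi,\mathsf T^n\phi\rangle\longrightarrow0 . \qquad ∎$$
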